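\documentclass[a4paper, 12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bsd}{\boldsymbol{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\half}{\tfrac{1}{2}}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\begin{center}
\Large{\textbf{An interpolation proof of the $r$-matrix structure of the
rational $BC_n$ Ruijsenaars--Schneider--van Diejen system}}
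\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a short proof of Pusztai's theorem that the Lax matrix of the rational
$BC_n$ Ruijsenaars--Schneider--van Diejen system with three independent
couplings obeys a quadratic $r$-matrix bracket. His structure matrices and Lax
pair are recovered exactly. The tools are Lagrange interpolation and Dirac's
formula, and the third coupling is handled by specializing the two-parameter
bracket.
\end{abstract}

\section{Introduction}

The Ruijsenaars--Schneider--van Diejen (RSvD) systems \cite{RS, vD} are
integrable relativistic deformations of the Calogero--Moser--Sutherland
systems. In type $A$ their Lax matrices have long been known to satisfy
quadratic Poisson brackets with dynamical coefficients \cite{NKSR, Suris, AF}.
In type $BC$ the first such bracket was found by Avan and Rollet \cite{AR}, for
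a one-parameter family obtained by folding. Pusztai constructed Lax matrices
for the rational models with two and three couplings \cite{P11, P12}, and
determined their $r$-matrix structure in \cite{P15}. Lax matrices are now
available for much more general van Diejen systems \cite{PG, Ch}, but we know
of no other proof of the result of \cite{P15}.

The original proof starts from the symplectic reduction carried out in
\cite{P11}. It extends the Lax matrix off the constraint surface by local
sections of two principal bundles and computes the gradients of the extension.
The third coupling then requires a separate calculation with twelve commutation
relations and three functional equations. Our purpose is to show that all of
this can be avoided.

The system in question has the phase space
\begin{equation}
\cP^R = \{ (\lambda, \theta) \in \bR^n \times \bR^n \mid
\lambda_1 > \dots > \lambda_n > 0 \}.
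\end{equation}
We keep the normalization of \cite{P15}, in which the symplectic form is
$2 \sum_c \dd\theta_c \wedge \dd\lambda_c$ and
$\{\theta_a, \lambda_b\}^R = \half \delta_{ab}$. The Hamiltonian is
\begin{equation}
H^R = \sum_{c=1}^n \cosh(2\theta_c)\, |z_c|
\Big(1 + \frac{\kappa^2}{\lambda_c^2}\Big)^{1/2}
+ \frac{\nu\kappa}{4\mu^2}
\bigg( \prod_{c=1}^n \Big(1 + \frac{4\mu^2}{\lambda_c^2}\Big) - 1 \bigg),
\end{equation}
where
\begin{equation}
z_a = -\Big(1 + \frac{\ri\nu}{\lambda_a}\Big) \prod_{b \neq a}
\Big(1 + \frac{2\ri\mu}{\lambda_a - \lambda_b}\Big)
\Big(1 + \frac{2\ri\mu}{\lambda_a + \lambda_b}\Big).
\label{z}
\end{equation}
The couplings $\mu, \nu, \kappa$ are real and $\mu \neq 0$. The sign conditions
$\mu < 0 < \nu$ and $\nu\kappa \geq 0$ of \cite{P15} will not be needed.

The proof has three steps. First, with two columns of blocks interchanged, the
two-parameter Lax matrix represents a \emph{constant} operator on polynomials
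in a basis of Lagrange type. When the $2n$ interpolation nodes are independent,
its Poisson bracket follows in a few lines. Second, Dirac's formula \cite{Dirac}
restricts this bracket to the nodes $\pm\lambda_a$ and produces all the
remaining terms of the $r$-matrix. Third, the identity needed to switch on
$\kappa$ turns out to be the same bracket at $\mu = 0$, $\nu = -\kappa$.

Several ingredients come from earlier work. Factorized Lax matrices of type $A$
appear in \cite{Has, AF}. The divided difference is a known constant
$r$-matrix, and it is linked to the dynamical one by a Vandermonde matrix
\cite{EH, FP}; Lemma \ref{L:frame} below is a version of this link. Our
constant operator is a rational $K$-operator of Hikami--Komori type. Motegi
\cite{Mo} restricted such operators to polynomials to solve the quantum
reflection equation, and Proposition \ref{P:reflection} is a classical relation
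of that kind. The van Diejen Lax matrix is written as a product of two
Hecke-type matrices in \cite{Ch, CR}, and pairing two solutions of a reflection
equation is Sklyanin's idea \cite{Skl}. What we add is the proof assembled from
these ingredients. Every identity it uses is proved below.

Section \ref{S2} fixes the notation. Section \ref{S3} treats the $C_n$-type
model, where $\kappa = 0$. Section \ref{S4} contains the main results, Theorems
\ref{T:tilde} and \ref{T:hat}, followed by the Lax pair. In Section \ref{S5} we
match our formulae with those of \cite{P15}.

\section{Preliminaries}
\label{S2}

Here we record an algebraic observation on quadratic brackets and define the
Lax matrices.

\subsection{Quadratic brackets}

Put $N = 2n$. The indices $a, b, c$ run from $1$ to $n$, and $k, l, m$ from $1$
to $N$. Write $a' = n + a$ and $(n + a)' = a$. In terms of the matrix units
$e_{kl}$, set
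\begin{equation}
C = \sum_k e_{kk'}, \quad M_a = e_{aa} + e_{a'a'}, \quad
D_a = e_{aa} - e_{a'a'}, \quad J_a = \ri (e_{aa'} - e_{a'a}).
\end{equation}
The group $\mathrm{U}(n,n)$ is defined by $Y^* C Y = C$. Its Lie algebra $\mfg$
is the fixed set of the antilinear involution $Y \mapsto -C Y^* C$, which sends
$e_{kl}$ to $-e_{l'k'}$. Thus $C \in \mathrm{U}(n,n)$ and
$\ri M_a, D_a, J_a \in \mfg$.

As usual, $X_1 = X \otimes 1$, $X_2 = 1 \otimes X$ and
$X \wedge Y = X \otimes Y - Y \otimes X$. The flip of a tensor
$\omega = \omega_{12}$ is $\omega_{21}$. A \emph{quadratic $r$-matrix
structure} for a matrix function $L$ is a quadruple of
$\mfg \otimes \mfg$-valued functions such that
\begin{equation}
\{L_1, L_2\}^R = \bsa L_1 L_2 + L_1 \bsb L_2 - L_2 \bsc L_1 - L_1 L_2 \bsd
\label{quad}
\end{equation}
and the consistency conditions (cf.\ \cite{FM})
\begin{equation}
\bsa_{21} = -\bsa_{12}, \quad \bsd_{21} = -\bsd_{12}, \quad
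\bsb_{21} = \bsc_{12}, \quad \bsa + \bsb = \bsc + \bsd
\label{cons}
\end{equation}
hold. These imply the linear form
$\{L_1, L_2\}^R = [R_{12}, L_1] - [R_{21}, L_2]$, with
$2R = \bsa L_2 + L_2 (\bsd - \bsb - \bsc)$.

We shall express everything through the double commutator
\begin{equation}
\Delta_X(\omega) = [X_1, [X_2, \omega]]
= \omega X_1 X_2 - X_1 \omega X_2 - X_2 \omega X_1 + X_1 X_2 \omega.
\label{Delta}
\end{equation}
Note that $\Delta_X(Y \otimes Z) = [Y, X] \otimes [Z, X]$.

\begin{PROPOSITION}
\label{P:abcd}
Let $\omega$ be an antisymmetric $\mfg \otimes \mfg$-valued function. If
$\{X_1, X_2\}^R = \Delta_X(\omega)$ and $\Delta_C(\omega) = 0$, then
\begin{equation}
\big( \omega, \; -C_1 \omega C_1, \; C_2 \omega C_2, \;
-C_1 C_2 \omega C_1 C_2 \big)
\label{abcd}
\end{equation}
is a quadratic $r$-matrix structure for $L = XC$.
\end{PROPOSITION}

\begin{proof}
Multiply (\ref{Delta}) by $C_1 C_2$ on the right and substitute $X = LC$ to get
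(\ref{quad}). The first three conditions in (\ref{cons}) follow from
antisymmetry. The last holds because
$\bsa + \bsb - \bsc - \bsd = \Delta_C(\omega) C_1 C_2$.
\end{proof}

\subsection{The Lax matrices}

Put $\gamma = 2\ri\mu$ and $\epsilon = \ri(\mu - \nu)$. On $\cP^R$ let
$x_a = \lambda_a$, $x_{a'} = -\lambda_a$ and $x_{kl} = x_k - x_l$. The Lax
matrix of the $C_n$-type model \cite{P11} is the Hermitian matrix
\begin{equation}
\cA_{kl} = \frac{\gamma \cF_k \bar\cF_l + 2\epsilon\, \delta_{kl'}}
{\gamma + x_{kl}},
\qquad
\cF_a = e^{\theta_a} |z_a|^{1/2}, \quad \cF_{a'} = \bar z_a / \cF_a.
\label{A}
\end{equation}
To include $\kappa$, define $\tau_c$ by $\sinh \tau_c = \kappa / \lambda_c$ and
put
\begin{equation}
h = \exp\Big( \half \sum_c \tau_c J_c \Big) \in \mathrm{U}(n,n),
\qquad \cH = h^2.
\end{equation}
The Lax matrix of the $BC_n$-type model \cite{P12} is considered in the two
conjugate forms
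\begin{equation}
\tilde\cA = h^{-1} \cA h^{-1}, \qquad \hat\cA = \cA \cH^{-1}.
\end{equation}
It is shown in \cite{P12} that $H^R = \half \tr\, \tilde\cA$; by analyticity
this holds for all our couplings. We use this fact only to identify the
Hamiltonian in Theorem \ref{T:Lax}.

Our basic objects are
\begin{equation}
U = \cA C, \qquad
V = h C h^{-1} = \cH C
= \sum_c \big( \cosh\tau_c \, (e_{cc'} + e_{c'c}) + \ri \sinh\tau_c \, D_c \big).
\label{UV}
\end{equation}
Since $C$ anticommutes with each $J_c$, we have $Ch = h^{-1}C$, and so
\begin{equation}
\tilde\cA = h^{-1} U h \, C, \qquad \hat\cA = UV, \qquad V^2 = 1.
\label{factor}
\end{equation}
Finally, (\ref{A}) shows that $U$ depends on $\theta$ only through conjugation
by $e^\Theta$, where $\Theta = \sum_c \theta_c D_c$. Hence
\begin{equation}
\{U, \lambda_c\}^R = \half [D_c, U].
\label{Ulambda}
\end{equation}

\section{The $r$-matrix of the $C_n$-type model}
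\label{S3}

In this section we compute $\{U_1, U_2\}^R$. We first work on a larger phase
space, where $x_1, \dots, x_N$ are independent, and then restrict to $\cP^R$.

\subsection{A reflection on polynomials}

On $\bC[y]$ put $t = y + \ri\mu$, let $\sigma$ be the substitution
$t \mapsto -t$, and define $u = \sigma + \epsilon t^{-1} (1 - \sigma)$.
Explicitly,
\begin{equation}
(uf)(y) = \frac{2\epsilon f(y) + 2 (y + \ri\nu) f(-\gamma - y)}{\gamma + 2y}.
\label{u}
\end{equation}
This operator commutes with multiplication by $t^2$, and it sends $1$ to $1$
and $t$ to $2\epsilon - t$. Testing on $1$ and $t$ therefore proves the
operator identities
\begin{equation}
u^2 = 1, \qquad ut + tu = 2\epsilon.
\label{urel}
\end{equation}
On $\bC[y] \otimes \bC[y] = \bC[y_1, y_2]$ let $P$ exchange the variables, and
let $\rho = (y_1 - y_2)^{-1} (1 - P)$ be the divided difference. If $\cW$ is the
space of polynomials of degree less than $N$, then $u$ preserves $\cW$ and
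$\rho$ preserves $\cW \otimes \cW$.

\begin{PROPOSITION}
\label{P:reflection}
We have $\Delta_u(\rho) = 0$.
\end{PROPOSITION}

\begin{proof}
Multiplication by $t_1^2 - t_2^2$ is injective and commutes with $u_1$ and
$u_2$. So it suffices to show that $\Delta_u$ annihilates
$(t_1^2 - t_2^2)\rho = (t_1 + t_2)(1 - P)$. Clearly it annihilates $t_1$ and
$t_2$. By $P u_1 = u_2 P$ and (\ref{urel}),
\[
\Delta_u(t_1 P) = (t_1 u_1 u_2 - u_1 t_1 u_1 - u_2 t_1 u_2 + u_1 u_2 t_1) P
= 2\epsilon (u_2 - u_1) P.
\]
By symmetry $\Delta_u(t_2 P) = 2\epsilon (u_1 - u_2) P$, and the two terms
cancel.
\end{proof}

\subsection{The unfolded Lax matrix}

Consider $\bC^{2N}$ with coordinates $x_k, p_k$ and the canonical holomorphic
bracket $\{p_k, x_l\} = \delta_{kl}$. We still write $x_{kl} = x_k - x_l$, and
we set
\begin{equation}
\pi_k = \prod_{l \neq k} x_{kl}, \qquad
z_k = -\frac{2 (x_k + \ri\nu)}{\gamma \pi_k} \prod_{l \neq k} (\gamma + x_k + x_l).
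\label{zk}
\end{equation}
At the points $x = (\lambda, -\lambda)$ coming from $\cP^R$, the function $z_a$
agrees with (\ref{z}), and $z_{a'} = \bar z_a \neq 0$. Fix such a point and let
$x$ vary in a small complex neighbourhood of it. Choose branches $w_k$ of
$\log z_k$ with $w_{a'} = \bar w_a$ at the chosen point, and define
\begin{equation}
F_k = e^{p_k + w_k/2}, \qquad G_k = e^{-p_k + w_k/2}, \qquad
U_{kl} = \frac{\gamma F_k G_l + 2\epsilon\, \delta_{kl}}{\gamma + x_k + x_l}.
\label{Ubig}
\end{equation}
We shall see in Subsection \ref{SS:fold} that this $U$ extends the matrix
$\cA C$.

Let $g \colon \cW \to \bC^N$ be the weighted evaluation map
\begin{equation}
(gf)_k = \Phi_k f(x_k), \qquad \Phi_k = \frac{1}{G_k \pi_k}.
\end{equation}
It is invertible because the nodes $x_k$ are distinct.

\begin{LEMMA}
\label{L:interp}
We have $U = g u g^{-1}$. In particular, $U^2 = 1$.
\end{LEMMA}

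\begin{proof}
For $f \in \cW$, Lagrange's formula reads
\begin{equation}
f(y) = \sum_l \frac{f(x_l)}{\pi_l} \prod_{m \neq l} (y - x_m)
= \sum_l G_l \, (gf)_l \prod_{m \neq l} (y - x_m).
\label{Lagrange}
\end{equation}
Put $y = -\gamma - x_k$. Since $N - 1$ is odd, (\ref{zk}) gives
\[
\frac{2 (x_k + \ri\nu)}{\gamma + 2 x_k} f(-\gamma - x_k)
= \sum_l \frac{\gamma z_k \pi_k G_l}{\gamma + x_k + x_l} (gf)_l.
\]
As $\Phi_k z_k \pi_k = F_k$, formula (\ref{u}) now yields
$(guf)_k = (Ugf)_k$.
\end{proof}

Since $u$ is constant, the brackets of $U$ are determined by those of $g$. For
$k \neq l$ we have
\[
\frac{\partial \log\pi_l}{\partial x_k} = \frac{1}{x_{kl}}, \qquad
\frac{\partial w_l}{\partial x_k}
= \frac{1}{\gamma + x_k + x_l} - \frac{1}{x_{kl}}.
\]
Still for $k \neq l$, it follows that
\begin{equation}
\begin{gathered}
\{\log G_k, \log G_l\} = -\{\log F_k, \log F_l\} = \frac{1}{x_{kl}}, \\
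\{\log F_k, \log G_l\} = \frac{1}{\gamma + x_k + x_l},
\end{gathered}
\label{FG}
\end{equation}
and consequently
\begin{equation}
\{G_k, \Phi_l\} = 0, \qquad
\{\Phi_k, \Phi_l\} = -\frac{\Phi_k \Phi_l}{x_{kl}}.
\label{Phi}
\end{equation}
Also, $\{\Phi_k, x_l\} = \delta_{kl} \Phi_k$ for all $k, l$. Introduce the
standard rational dynamical $r$-matrix
\begin{equation}
r = \sum_{k \neq l} \frac{e_{kl} \otimes e_{lk}}{x_{kl}}.
\end{equation}

\begin{LEMMA}
\label{L:frame}
We have $\{g_1, g_2\} = -r g_1 g_2 - g_1 g_2 \rho$.
\end{LEMMA}

\begin{proof}
Apply both sides to $f \otimes \varphi \in \cW \otimes \cW$ and take the
$(k,l)$ component. For $k \neq l$, the left side is
$-\Phi_k \Phi_l f(x_k) \varphi(x_l) / x_{kl}$ by (\ref{Phi}). The right side is
the same, namely
\[
-\Phi_k \Phi_l \bigg( \frac{f(x_l) \varphi(x_k)}{x_{kl}}
+ \frac{f(x_k) \varphi(x_l) - f(x_l) \varphi(x_k)}{x_{kl}} \bigg).
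\]
For $k = l$, the term with $r$ contributes nothing, and both sides equal
$\Phi_k^2 (f \dot\varphi - \dot f \varphi)(x_k)$, where the dot denotes
$\dd / \dd y$.
\end{proof}

\begin{LEMMA}
\label{L:U}
The matrix (\ref{Ubig}) satisfies
\begin{gather}
\{U_1, U_2\} = -\Delta_U(r), \qquad \{U, x_k\} = [e_{kk}, U],
\label{UU} \\
\{U, G_k\} = \sum_{l \neq k} \frac{G_l}{x_{kl}} [e_{kl}, U], \qquad
\{U, F_k\} = \sum_{l \neq k} \frac{F_l}{x_{kl}} [e_{lk}, U].
\label{UFG}
\end{gather}
\end{LEMMA}

\begin{proof}
Lemma \ref{L:interp} gives $\dd U = [\dd g \, g^{-1}, U]$. By Lemma
\ref{L:frame} and Proposition \ref{P:reflection},
\[
\{U_1, U_2\} = \Delta_U\big( \{g_1, g_2\} g_1^{-1} g_2^{-1} \big)
= -\Delta_U(r) - g_1 g_2 \Delta_u(\rho) g_1^{-1} g_2^{-1} = -\Delta_U(r).
\]
The bracket $\{U, x_k\} = \partial U / \partial p_k$ is read off from
(\ref{Ubig}).

Next let $f \in \cW$. By (\ref{Phi}), $\{(gf)_l, G_k\} = 0$ for $l \neq k$. By
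(\ref{Lagrange}), the sum $\sum_l G_l (gf)_l$ is the coefficient of $y^{N-1}$
in $f$, so it is constant. Taking its bracket with $G_k$ and using (\ref{FG}),
we find
\[
\{(gf)_k, G_k\} = \sum_{l \neq k} \frac{G_l}{x_{kl}} (gf)_l.
\]
Thus $\{g, G_k\} g^{-1} = \sum_{l \neq k} G_l e_{kl} / x_{kl}$, which proves
the first formula in (\ref{UFG}). The substitution $p \mapsto -p$ reverses the
sign of the bracket, exchanges $F$ and $G$, and transposes $U$. It turns the
first formula into the second.
\end{proof}

\subsection{Folding}
\label{SS:fold}

As local coordinates on the unfolded space we take
\begin{equation}
\begin{gathered}
\lambda_a = \half (x_a - x_{a'}), \qquad \theta_a = \half (p_a - p_{a'}),
\qquad \xi_a = x_a + x_{a'}, \\
\chi_a = \half (\log F_a - \log G_{a'})
= \half (p_a + p_{a'}) + \tfrac14 (w_a - w_{a'}).
\end{gathered}
\end{equation}
The slice on which $\xi = \chi = 0$ and $\lambda, \theta$ are real is thereby
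identified with an open part of $\cP^R$. On this slice
\[
G_{a'} = F_a = e^{\theta_a + (w_a + \bar w_a)/4} = \cF_a.
\]
Together with $F_k G_k = z_k$, this gives $F_k = \cF_k$ and
$G_k = \bar\cF_{k'}$ for all $k$. Hence (\ref{Ubig}) restricts to $\cA C$.

The functions $\lambda, \theta$ have the same mutual brackets as on $\cP^R$.
The $\xi_a$ commute with $\lambda$, $\theta$ and each other, and
$\{\chi_a, \xi_b\} = \delta_{ab}$. For holomorphic functions $f, \varphi$,
Dirac's formula for the bracket of their restrictions is therefore
\begin{equation}
\begin{split}
\{f, \varphi\}^R = \{f, \varphi\}
& + \sum_a \big( \{f, \xi_a\} \{\varphi, \chi_a\}
- \{f, \chi_a\} \{\varphi, \xi_a\} \big) \\
& + \sum_{a,b} \{\chi_a, \chi_b\} \{f, \xi_a\} \{\varphi, \xi_b\}.
\end{split}
\label{Dirac}
\end{equation}
Indeed, the right side is an antisymmetric biderivation. It vanishes when $f$
is $\xi_c$ or $\chi_c$, and it equals $\{f, \varphi\}$ when both arguments are
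among the $\lambda_c, \theta_c$.

To state the outcome, define on $\cP^R$
\begin{equation}
Z_a = \frac{1}{\cF_a} \sum_{l \neq a}
\frac{\cF_l \, e_{la} + \bar\cF_l \, e_{a'l'}}{x_{al}}, \qquad
\varPsi_{ab} = \frac{1}{x_{ab}} + \frac{x_{ab}}{x_{ab}^2 + 4\mu^2},
\end{equation}
and
\begin{equation}
\bsa = -r + \frac12 \sum_a M_a \wedge Z_a
- \frac12 \sum_{a < b} \varPsi_{ab} \, M_a \wedge M_b.
\label{a}
\end{equation}

\begin{THEOREM}
\label{T:C}
The matrix $U = \cA C$ satisfies
\begin{equation}
\{U_1, U_2\}^R = \Delta_U(\bsa).
\label{main}
\end{equation}
Consequently, (\ref{abcd}) with $\omega = \bsa$ is a quadratic $r$-matrix
structure for $\cA$.
\end{THEOREM}

\begin{proof}
On the slice, Lemma \ref{L:U} gives
\[
\{U, \xi_a\} = [M_a, U], \qquad \{U, \chi_a\} = \half [Z_a, U].
\]
For $a \neq b$, (\ref{FG}) gives
\[
\{\chi_a, \chi_b\} = \frac14 \Big( -\frac{2}{x_{ab}}
- \frac{1}{\gamma + x_{ab}} + \frac{1}{\gamma - x_{ab}} \Big)
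= -\frac12 \varPsi_{ab}.
\]
Inserting these and (\ref{UU}) into (\ref{Dirac}), we obtain (\ref{main}).

It remains to check the other hypotheses of Proposition \ref{P:abcd}. The
tensor $\bsa$ is antisymmetric. The involution $Y \mapsto -C Y^* C$ negates
$M_a$ and $Z_a$, and its tensor square fixes $r$ because $x_{l'k'} = x_{kl}$.
So $\bsa$ lies in $\mfg \otimes \mfg$. Finally, $M_a$ commutes with $C$ and
$C_1 C_2 r C_1 C_2 = -r$, whence $\Delta_C(\bsa) = -\Delta_C(r) = 0$.
\end{proof}

\section{The $r$-matrix of the $BC_n$-type model}
\label{S4}

We now switch on $\kappa$. Put
\begin{equation}
K_c = \frac{\dd\tau_c}{\dd\lambda_c} J_c
= -\frac{\kappa J_c}{\lambda_c \sqrt{\lambda_c^2 + \kappa^2}} \in \mfg,
\qquad
\Omega = \frac12 \sum_c D_c \otimes K_c,
\end{equation}
and
\begin{equation}
\bsa^\kappa = \bsa - \half (\Omega_{12} - \Omega_{21}).
\end{equation}
The $J_c$ commute with each other and anticommute with $V$, so
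\begin{equation}
\frac{\partial h}{\partial\lambda_c} = \half K_c h, \qquad
\frac{\partial V}{\partial\lambda_c} = K_c V = \half [K_c, V], \qquad
V_2 \Omega V_2 = -\Omega.
\label{der}
\end{equation}
Consistency in the three-parameter case rests on one identity, which is already
contained in Theorem \ref{T:C}.

\begin{LEMMA}
\label{L:V}
We have $\Delta_V(\bsa^\kappa) = 0$.
\end{LEMMA}

\begin{proof}
We have $U_{kk'} = |\cF_k|^2$. The denominators of the other entries of $U$ do
not vanish at $\mu = 0$, and neither do the $z_a$. Hence $U$ and $\bsa$ extend
smoothly to all $(\mu, \nu) \in \bR^2$, and (\ref{main}) remains true at
$\mu = 0$. There the only nonzero entries of $U$ are
\[
U_{kk} = -\frac{\ri\nu}{x_k}, \qquad
U_{kk'} = e^{2\Theta_{kk}} \Big( 1 + \frac{\nu^2}{x_k^2} \Big)^{1/2}.
\]
Comparison with (\ref{UV}) shows that $U = e^\Theta V e^{-\Theta}$ when
$\mu = 0$ and $\nu = -\kappa$.

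Evaluate (\ref{main}) for these couplings at $\theta = 0$. By (\ref{der}), its
left side is
\[
\frac12 \sum_c [D_c, V] \wedge \frac{\partial V}{\partial\lambda_c}
= \half \Delta_V(\Omega_{12} - \Omega_{21}).
\]
Since every $M_a$ commutes with $V$, we have $\Delta_V(\bsa) = -\Delta_V(r)$ for
\emph{all} values of $\mu$, $\nu$ and $\theta$. The right side therefore equals
$\Delta_V(\bsa)$ for the original values as well.
\end{proof}

\begin{THEOREM}
\label{T:tilde}
The Lax matrix $\tilde\cA$ of the rational $BC_n$ RSvD system has the quadratic
$r$-matrix structure
\begin{equation}
\begin{aligned}
\tilde\bsa &= h_1^{-1} h_2^{-1} \bsa^\kappa h_1 h_2, &\qquad
\tilde\bsb &= -C_1 \tilde\bsa C_1, \\
\tilde\bsc &= C_2 \tilde\bsa C_2, &
\tilde\bsd &= -C_1 C_2 \tilde\bsa C_1 C_2.
\end{aligned}
\label{tilde}
\end{equation}
\end{THEOREM}

\begin{proof}
Let $X = h^{-1} U h$, so that $\tilde\cA = XC$. By (\ref{der}),
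\[
\dd X = h^{-1} \Big( \dd U - \half \sum_c [K_c, U] \, \dd\lambda_c \Big) h.
\]
From (\ref{main}) and (\ref{Ulambda}) we get
\[
\{X_1, X_2\}^R = h_1^{-1} h_2^{-1} \Delta_U(\bsa^\kappa) h_1 h_2
= \Delta_X(\tilde\bsa).
\]
Since $C = h^{-1} V h$, Lemma \ref{L:V} says that $\Delta_C(\tilde\bsa) = 0$.
Now Proposition \ref{P:abcd} applies.
\end{proof}

The second gauge is handled by the same lemma.

\begin{THEOREM}
\label{T:hat}
The Lax matrix $\hat\cA$ has the quadratic $r$-matrix structure
\begin{equation}
\begin{aligned}
\hat\bsa &= \bsa, &\qquad
\hat\bsb &= -V_1 (\bsa + \Omega_{21}) V_1, \\
\hat\bsc &= V_2 (\bsa - \Omega_{12}) V_2, &
\hat\bsd &= -V_1 V_2 (\bsa - \Omega_{12} + \Omega_{21}) V_1 V_2.
\end{aligned}
\label{hat}
\end{equation}
\end{THEOREM}

\begin{proof}
By (\ref{Ulambda}) and (\ref{der}) we have
$\{U_1, V_2\}^R = [\Omega, U_1] V_2$, while $\{V_1, V_2\}^R = 0$. The Leibniz
rule for $\hat\cA = UV$ gives
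\[
\{\hat\cA_1, \hat\cA_2\}^R = \big( \Delta_U(\bsa) + U_2 [\Omega_{12}, U_1]
- U_1 [\Omega_{21}, U_2] \big) V_1 V_2.
\]
Substituting $U = \hat\cA V$ yields (\ref{quad}) with the coefficients
(\ref{hat}). They lie in $\mfg \otimes \mfg$ because $V \in \mathrm{U}(n,n)$,
and the first three conditions in (\ref{cons}) are evident. Using
$V_2 \Omega V_2 = -\Omega$ and its flip, we find
\[
\hat\bsa + \hat\bsb - \hat\bsc - \hat\bsd
= \Delta_V(\bsa^\kappa) V_1 V_2 = 0. \qedhere
\]
\end{proof}

The Lax pair follows by taking the trace $\tr_2$ over the second tensor factor.

\begin{THEOREM}
\label{T:Lax}
The function
\begin{equation}
\hat\cB = \half \tr_2 \big( (\hat\bsa - \hat\bsc) \hat\cA_2 \big)
= \half \tr_2 \big( (\bsa - \half \Omega) (\hat\cA - \hat\cA^{-1})_2 \big)
\label{B}
\end{equation}
takes values in $\mfg$, and $\{\hat\cA, H^R\}^R = [\hat\cB, \hat\cA]$.
\end{THEOREM}

\begin{proof}
Apply $\half \tr_2$ to the quadratic bracket of $\hat\cA$. Since
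$H^R = \half \tr\, \hat\cA$ and $\hat\bsd - \hat\bsb = \hat\bsa - \hat\bsc$,
this gives the Lax equation with the first expression in (\ref{B}). The second
expression follows from $V \hat\cA V = VU = \hat\cA^{-1}$ and
$V_2 \Omega V_2 = -\Omega$. As $\cA$ is Hermitian and $(\cA C)^2 = 1$, we have
$\cA \in \mathrm{U}(n,n)$. Thus $\hat\cA \in \mathrm{U}(n,n)$ and
$\hat\cA - \hat\cA^{-1} \in \mfg$. The trace form is real on $\mfg$, so
$\hat\cB \in \mfg$.
\end{proof}

\section{Discussion}
\label{S5}

Structure matrices are not determined uniquely by the bracket, so we point out
that ours are exactly those of \cite{P15}. Writing the objects of that paper in
matrix units, one reads off
\begin{equation}
\begin{gathered}
D_a^+ = \frac{\ri M_a}{\sqrt2}, \qquad D_a^- = \frac{D_a}{\sqrt2}, \qquad
S_a + T_a = -\frac{\ri Z_a}{\sqrt2}, \\
\sum_{\alpha, \epsilon}
\frac{X_\alpha^{-,\epsilon} \wedge X_\alpha^{+,\epsilon}}{\alpha(\lambda)} = -r,
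\qquad
\cH^{-1} \frac{\partial\cH}{\partial\lambda_c} = K_c, \qquad
\Gamma_{12} = -\half h_2^{-1} \Omega_{12}.
\end{gathered}
\end{equation}
So (\ref{a}) is the tensor $\bsa_{12}$ of \cite{P15}. Conjugation by $C$ fixes
$D_a^+$, $X_\alpha^{+,\epsilon}$ and $T_a$. It negates $D_a^-$,
$X_\alpha^{-,\epsilon}$, $S_a$ and $K_c$, and it inverts $h$. With these rules,
Theorems \ref{T:C}, \ref{T:tilde}, \ref{T:hat} and \ref{T:Lax} become Theorems
10, 11, 12 and 13 of \cite{P15}, respectively.

The proof also accounts for the shape of the answer. The four structure
matrices in (\ref{abcd}) come from one tensor because $\cA C$ is conjugate to a
constant operator. The terms of (\ref{a}) that contain $M_a$ are the Dirac
corrections. They commute past $V$ in one tensor factor, and this is why they
do not interfere with the third coupling.

We have not addressed the question, raised in \cite{P15}, of whether some gauge
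makes the $r$-matrix of $\hat\cA$ constant. It would also be natural to try the
present method, with trigonometric interpolation, on the hyperbolic Lax matrix
of \cite{PG}.

\end{document}
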